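\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}

\title[An elementary proof of the UCP at a conductive corner]{On an elementary proof of the UCP at an irrational corner and its application to conductive scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of the unique continuation principle (UCP) of Diao, Fei and Liu for two Helmholtz equations coupled by a conductive transmission condition at an irrational corner. The original proof uses complex geometrical optics (CGO) solutions, estimates of their remainders, and an induction over a Fourier--Bessel expansion. We replace all three by one weighted $L^1$ inequality, which follows from the Cauchy integral formula as in the work of Carleman. The $H^2$ assumption on the potential is not needed.
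\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{DFL24}. We begin with the geometry. A point $\bx=(x_1,x_2)\in\mathbb R^2$ is identified with $z=x_1+\ii x_2=re^{\ii\vartheta}$. We write $B_r(\bx)$ for the open disk with center $\bx$ and radius $r$, and $B_r=B_r(\mathbf 0)$. After a rigid motion, a convex corner and its two edges take the form
\[
\cS_{r_0}=\{re^{\ii\vartheta}:\ 0<r<r_0,\ |\vartheta|<\alpha\},\qquad
\Gamma^\pm_{r_0}=\{re^{\pm\ii\alpha}:\ 0<r<r_0\},
\]
where $0<\alpha<\pi/2$. The corner is \emph{irrational} if its opening angle $2\alpha$ is not in $\pi\mathbb Q$. On $\Gamma=\Gamma^+_{r_0}\cup\Gamma^-_{r_0}$, let $\sigma$ be arc length and let $\nu$ be the unit normal pointing out of $\cS_{r_0}$. All functions may be complex valued.

\begin{thm}\label{thm:ucp}
Let $\cS_{r_0}$ be an irrational corner and let $D\supset B_{r_0}$ be a connected open set. Let $\gamma_1>0$, $\gamma_2\in L^\infty(D)$ and $\eta\in\mathbb C\setminus\{0\}$. If $v\in H^1(D)$ and $w\in H^1(\cS_{r_0})$ satisfy
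\begin{equation}\label{eq:system}
\begin{cases}
(\Delta+\gamma_1)v=0 & \text{in } D,\\
(\Delta+\gamma_2)w=0 & \text{in } \cS_{r_0},\\
w=v,\quad \partial_\nu w=\partial_\nu v+\eta v & \text{on } \Gamma^\pm_{r_0},
\end{cases}
\end{equation}
then $v=0$ in $D$ and $w=0$ in $\cS_{r_0}$. If moreover $w\in H^1(D)$ and $(\Delta+\gamma_2)w=0$ in $D$, then $w=0$ in $D$.
\end{thm}

The function $v$ is real analytic in $D$, and the boundary conditions have their usual weak meaning. Thus $w=v$ on $\Gamma$ in the sense of traces, and
\begin{equation}\label{eq:weak}
\int_{\cS_{r_0}}(\nabla w\cdot\nabla\varphi-\gamma_2w\varphi)\dd\bx
=\int_\Gamma(\partial_\nu v+\eta v)\varphi\dd\sigma,
\qquad \varphi\in C_c^\infty(B_{r_0}).
\end{equation}
This imposes no extra condition at the vertex: both sides are continuous in $\varphi\in H_0^1(B_{r_0})$, and $C_c^\infty(B_{r_0}\setminus\{\mathbf 0\})$ is dense in that space.

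\begin{rem}
Theorem \ref{thm:ucp} contains \cite[Theorem 1.1]{DFL24}. There both equations hold in $D$, and the corner is $\Omega\cap B_{r_0}$ for a domain $\Omega\Subset D$, so that $B_{r_0}\subset D$ after decreasing $r_0$. It is also assumed there that $D$ and $\Omega$ are bounded Lipschitz domains with connected complements, that $\gamma_2\in H^2(\Omega)$, and that $\gamma_2-\gamma_1$ is supported in $\Omega$. We use none of these further assumptions. In \eqref{eq:system} we ask for the equation for $w$ only inside the corner because, in the scattering problem below, the normal derivative of the total wave jumps across $\Gamma$.
\end{rem}

\begin{rem}
Irrationality cannot be dropped. If $2\alpha=\ell\pi/m$ with positive integers $\ell,m$, then $v=w=J_m(\sqrt{\gamma_1}\,r)\sin(m(\vartheta+\alpha))$ vanishes on $\Gamma$ and solves \eqref{eq:system} with $\gamma_2=\gamma_1$. Here $J_m$ is the Bessel function; the same solution is used in \cite[Example 1.5]{KSS24}.
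\end{rem}

\subsection{Invisibility in conductive scattering}

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain with $\mathbb R^2\setminus\overline\Omega$ connected, and let $q\in L^\infty(\Omega)$, $\eta\in\mathbb C$ and $k>0$. An incident wave is a solution $u^i\not\equiv0$ of $(\Delta+k^2)u^i=0$ in a connected open neighborhood of $\overline\Omega$. The interior wave $u^-$ and the scattered wave $u^s$, both of class $H^1$ on bounded sets, satisfy
\begin{equation}\label{eq:sca}
\begin{cases}
(\Delta+k^2q)u^-=0 & \text{in } \Omega,\\
(\Delta+k^2)u^s=0 & \text{in } \mathbb R^2\setminus\overline\Omega,\\
u^-=u^i+u^s,\quad \partial_\nu u^-=(\partial_\nu+\eta)(u^i+u^s) & \text{on } \partial\Omega,\\
r^{1/2}(\partial_ru^s-\ii ku^s)\to0 & \text{uniformly as } r\to\infty.
\end{cases}
\end{equation}
The scatterer $(\Omega;q,\eta)$ is \emph{invisible} to $u^i$ if the far-field pattern of $u^s$ is identically zero. Theorem \ref{thm:ucp} gives \cite[Corollary 1.2]{DFL24} with no smoothness assumption on $q$.

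\begin{cor}\label{cor:invis}
If $\eta\ne0$ and $\Omega$ has a convex irrational corner, then $(\Omega;q,\eta)$ is not invisible to any incident wave, at any wave number.
\end{cor}

\subsection{Earlier work and the contribution of this paper}

Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS14} introduced the idea of reducing corner scattering to the Laplace transform of the first Taylor term of the incident wave, which is a harmonic polynomial. They made this reduction with CGO solutions, as did \cite{PSV17,CX21}. See \cite{Xiao22,RX26} for CGO solutions in planar sectors with bounded potentials. Explicit harmonic test functions were used by Bl{\aa}sten \cite{Bla18}, and by Diao, Cao and Liu \cite{DCL21} for the conductive condition, to prove vanishing at the vertex.

The only earlier proof of the conductive UCP that we know is that of Diao, Fei and Liu \cite{DFL24}. It takes from \cite{CX21,PSV17} the existence of CGO solutions $(1+\psi)e^{\rho\cdot\bx}$ with $\psi$ decaying in $H^{1,8}$ as $|\rho|\to\infty$. It takes from \cite{DFL} the integral estimates for these solutions and the fact that $v(\mathbf 0)=0$. It then eliminates the Fourier--Bessel coefficients of $v$ by induction.

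Related corner problems have been treated without CGO solutions. Elschner and Hu \cite{EH18} use the singularity analysis of the Laplace equation in a cone, and Salo and Shahgholian \cite{SS25} use blow-up limits. Closest to our setting, Kow, Salo and Shahgholian \cite{KSS25} prove that irrational corners scatter for a class of anisotropic media; see also their survey \cite{KSS26}. Their transmission condition differs from \eqref{eq:system}. Their method rests on Lipschitz regularity, a decay rate obtained by compactness, a monotonicity formula and nondegeneracy. It covers piecewise $C^1$ boundaries and edges in higher dimensions, which we do not consider.

Our proof keeps the leading harmonic polynomial of \cite{BPS14}. From \cite{DFL24} it keeps the use of two conjugate phases and the resulting pair of linear equations. The simplification is in how these equations are reached.
\begin{enumerate}
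\item[a)] We test the equation for $u=w-v$ against $e^{-\tau z}$ and $e^{-\tau\bar z}$ themselves, so there is no CGO remainder to construct or estimate. This leaves the error $\int\gamma_2ue^{-\tau z}\dd\bx$.
\item[b)] We control this error without proving any decay or further regularity of $u$ at the vertex. Once $u$ is cut off to $B_\varepsilon$, Lemma \ref{lem:key} bounds the error by $O(\varepsilon^2)$ times the size of the main term. The main term does not depend on $\varepsilon$, so it must vanish. This treats every vanishing order of $v$ at once, including order zero.
\end{enumerate}
The mechanism of Lemma \ref{lem:key}, namely the Cauchy formula with a holomorphic weight in $L^1$ on a small disk, is due to Carleman \cite{Car33,Car39}. Our contribution is to apply it at the corner in the way just described. All proofs are in Section \ref{sec:proofs}, and they use no result from the papers cited above.

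\section{The proofs of Theorem \ref{thm:ucp} and Corollary \ref{cor:invis}}\label{sec:proofs}

Let $\partial=\frac12(\partial_1-\ii\partial_2)$ and $\bar\partial=\frac12(\partial_1+\ii\partial_2)$, so that $\Delta=4\bar\partial\partial$. The Cauchy formula states that $f=(\pi z)^{-1}*\bar\partial f$ for every compactly supported distribution $f$. We write $\|\cdot\|$ both for the $L^1$ norm of a function and for the total variation of a measure.

\begin{lem}\label{lem:key}
Let $B$ be a disk of radius $\varepsilon$, and let $\gamma\in L^\infty(B)$ satisfy $|\gamma|\le M$, where $8M\varepsilon^2\le1$. Suppose that $U\in H^1(\mathbb R^2)$ has compact support in $B$ and that $\mu=(\Delta+\gamma)U$ is a finite measure. If $h$ or $\bar h$ is holomorphic near $\supp U$, then
\begin{equation}\label{eq:key}
\|hU\|\le8\varepsilon^2\|h\mu\|
\qquad\text{and}\qquad
\Big|\int h\dd\mu\Big|\le8M\varepsilon^2\|h\mu\|.
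\end{equation}
\end{lem}

\begin{proof}
Let $f\in L^1$ have compact support in $B$, with $\bar\partial f$ a finite measure. Since $\int_{B_{2\varepsilon}}|\pi z|^{-1}\dd\bx=4\varepsilon$, the Cauchy formula and Fubini's theorem give $\|f\|\le4\varepsilon\|\bar\partial f\|$. By conjugation, the same holds with $\partial$ in place of $\bar\partial$.

The first inequality in \eqref{eq:key} involves only $|h|$, so for it we may take $h$ holomorphic. Then $\partial(\bar hU)=\bar h\,\partial U$ and $4\bar\partial(h\,\partial U)=h\Delta U$. Hence
\[
\|hU\|=\|\bar hU\|\le4\varepsilon\|\bar h\,\partial U\|=4\varepsilon\|h\,\partial U\|
\le4\varepsilon^2\|h\Delta U\|\le4\varepsilon^2\|h\mu\|+\tfrac12\|hU\|,
\]
which proves the first inequality. In either case $h$ is harmonic near $\supp U$, so $\langle\Delta U,h\rangle=0$ and $\int h\dd\mu=\int\gamma hU\dd\bx$. The second inequality follows.
\end{proof}

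The next lemma is the classical weak UCP of Carleman \cite{Car39}. As in \cite{DFL24}, it is needed only at the end, to pass from $v$ to $w$. We include a proof because it follows at once from \eqref{eq:key}.

\begin{lem}\label{lem:weak}
Let $G\subset\mathbb R^2$ be open and connected, and let $\gamma\in L^\infty(G)$. If $W\in H^1(G)$ solves $(\Delta+\gamma)W=0$ and vanishes on a nonempty open set, then $W=0$.
\end{lem}

\begin{proof}
Suppose that $W=0$ near $z_0$, that $B_\varepsilon(z_0)\subset G$ and that $8\varepsilon^2\|\gamma\|_{L^\infty}\le1$. Choose $\chi\in C_c^\infty(B_\varepsilon(z_0))$ equal to $1$ on $B'=B_{\varepsilon/2}(z_0)$, and take $U=\chi W$ and $h=(\varepsilon/2)^n(z-z_0)^{-n}$ in \eqref{eq:key}. Since $\mu=0$ in $B'$ and $|h|\le1$ outside $B'$, the norm $\|hU\|$ stays bounded as $n\to\infty$. But $|h|\to\infty$ in $B'$, so $W=0$ there. As $\varepsilon$ can be chosen locally uniformly in $z_0$, the largest open set on which $W$ vanishes is also closed in $G$.
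\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:ucp}]
Let $u=w-v$ in $\cS_{r_0}$ and $u=0$ in the rest of $B_{r_0}$. Since $w=v$ on $\Gamma$, we have $u\in H^1(B_{r_0})$. Subtracting Green's formula for $v$ from \eqref{eq:weak} gives
\begin{equation}\label{eq:u}
(\Delta+\gamma_2)u=(\gamma_1-\gamma_2)v\mathbf 1_{\cS_{r_0}}-\eta v\dd\sigma
\quad\text{in } \mathcal D'(B_{r_0}).
\end{equation}

Suppose that $v\not\equiv0$. As $v$ is analytic and $D$ is connected, its Taylor series at $\mathbf 0$ has a first nonzero homogeneous term, of some degree $N\ge0$. This term is harmonic, since $\Delta v=-\gamma_1v=O(r^N)$. Thus
\begin{equation}\label{eq:taylor}
v=r^N(a\cos N\vartheta+b\sin N\vartheta)+O(r^{N+1}),\qquad (a,b)\ne(0,0),
\end{equation}
where we take $b=0$ if $N=0$. Put $p_\pm=a\cos N\alpha\pm b\sin N\alpha$.

Let $M=\|\gamma_2\|_{L^\infty}$. Fix $\varepsilon\in(0,r_0)$ with $8M\varepsilon^2\le1$, and fix $\chi\in C_c^\infty(B_\varepsilon)$ equal to $1$ near $\mathbf 0$. By \eqref{eq:u},
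\[
\mu:=(\Delta+\gamma_2)(\chi u)=g\dd\bx-\eta\chi v\dd\sigma,\qquad
g=\chi(\gamma_1-\gamma_2)v\mathbf 1_{\cS_{r_0}}+2\nabla\chi\cdot\nabla u+u\Delta\chi.
\]
We apply Lemma \ref{lem:key} with $U=\chi u$ and $h=e^{-\tau z}$, and let $\tau\to+\infty$. The function $g$ is integrable, vanishes outside $\cS_{r_0}$, and is $O(r^N)$ near $\mathbf 0$. Since $|h|\le e^{-\tau r\cos\alpha}$ in $\cS_{r_0}$, it follows that $\|hg\|=O(\tau^{-N-2})$. On the edges, the substitution $s=\tau r$, \eqref{eq:taylor} and dominated convergence give
\begin{align*}
\tau^{N+1}\int_{\Gamma^\pm_{r_0}}h\chi v\dd\sigma
&\ \longrightarrow\ p_\pm\int_0^\infty s^Ne^{-se^{\pm\ii\alpha}}\dd s
=N!\,p_\pm e^{\mp\ii(N+1)\alpha},\\
\tau^{N+1}\int_{\Gamma^\pm_{r_0}}|h\chi v|\dd\sigma
&\ \longrightarrow\ |p_\pm|\int_0^\infty s^Ne^{-s\cos\alpha}\dd s
=\frac{N!\,|p_\pm|}{(\cos\alpha)^{N+1}}.
\end{align*}
So the second inequality in \eqref{eq:key}, multiplied by $\tau^{N+1}/(N!\,|\eta|)$, becomes in the limit
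\begin{equation}\label{eq:limit}
\big|p_+e^{-\ii(N+1)\alpha}+p_-e^{\ii(N+1)\alpha}\big|
\le8M\varepsilon^2\,\frac{|p_+|+|p_-|}{(\cos\alpha)^{N+1}}.
\end{equation}
Since $\varepsilon$ is arbitrarily small, the left-hand side is zero. The same argument with $h=e^{-\tau\bar z}$ gives $p_+e^{\ii(N+1)\alpha}+p_-e^{-\ii(N+1)\alpha}=0$. Adding and subtracting the two equations, we obtain
\[
a\cos(N\alpha)\cos((N+1)\alpha)=0,\qquad b\sin(N\alpha)\sin((N+1)\alpha)=0.
\]
Because $\alpha\notin\pi\mathbb Q$, none of the trigonometric factors vanishes, except $\sin(N\alpha)$ when $N=0$, in which case $b=0$ already. Hence $a=b=0$, contrary to \eqref{eq:taylor}. Therefore $v=0$ in $D$.

Now \eqref{eq:u} reads $(\Delta+\gamma_2)u=0$ in $B_{r_0}$, and $u$ vanishes outside $\cS_{r_0}$. Lemma \ref{lem:weak} gives $u=0$, that is, $w=0$ in $\cS_{r_0}$. If $w$ solves its equation in all of $D$, the same lemma gives $w=0$ in $D$.
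\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:invis}]
Choose coordinates in which $\Omega\cap B_{r_0}=\cS_{r_0}$ is the irrational corner, with $r_0$ so small that $u^i$ is defined near $\overline{B_{r_0}}$. If the far-field pattern vanishes, then $u^s=0$ in $\mathbb R^2\setminus\overline\Omega$ by Rellich's lemma \cite{CK} and analyticity. By \eqref{eq:sca}, the pair $(v,w)=(u^i,u^-)$ then solves \eqref{eq:system} with $D=B_{r_0}$, $\gamma_1=k^2$ and $\gamma_2=k^2q\mathbf 1_\Omega$. Theorem \ref{thm:ucp} gives $u^i=0$ in $B_{r_0}$. By analyticity $u^i\equiv0$, which is excluded.
\end{proof}

\end{document}
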